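\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\db}{\overline\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hl}[2]{\mathcal{H}^{#1,\mathrm{loc}}_{#2}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}
\title[The loss of vanishing order for $\db$]{The loss of vanishing order in semiglobal results for $\db$ on complex spaces with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\O vrelid and Vassiliadou proved that, under a cohomological hypothesis, a $\db$-closed $(p,q)$ form on a complex space that vanishes to a sufficiently high order $N$ along an analytic set $A$ has a primitive vanishing to a prescribed order $N_0$. We show that every $N>\theta N_0+c$ will do, where $c$ is independent of $N_0$ and $\theta$ is a local invariant bounded by the multiplicity of $A$. For $q=n$ one can take $N=N_0$. Up to an additive constant, our bound is optimal for $q=1$ on every surface, and also in every dimension if the estimate is to be uniform in a plurisubharmonic weight. The bound by the multiplicity is attained in each degree $q<n$.
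\end{abstract}
\maketitle

\section{Introduction}

This paper gives a quantitative form of the theorems of Forn\ae ss, \O vrelid and Vassiliadou \cite{FOV} and of \O vrelid and Vassiliadou \cite{OV} on forms that vanish to high order on the singular set of a complex space.

Let $X$ be a reduced complex space of pure dimension $n\ge1$, countable at infinity, and let $A\supset\Sing X$ be a nowhere dense closed analytic subset. As in \cite{OV}, we use a Hermitian metric on $\Reg X$ and a function $d_A$ that are comparable, in each local embedding, to the Euclidean metric and to the Euclidean distance to $A$. By a \emph{weight} we mean a function $\varphi$ that is locally the sum of a bounded measurable function and a plurisubharmonic one, and is not identically $-\infty$ on any nonempty open set. Fix $0\le p\le n$. For real $N\ge0$ put
\[
\|f\|^2_{N,\varphi,V}:=\int_{V\setminus A}|f|^2d_A^{-N}e^{-\varphi}\,dV,
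\]
and let $\Hl{s}{N,\varphi}(\Omega)$ be the space of $(p,s)$ forms on $\Omega\setminus A$ for which this is finite for all $V\Subset\Omega$. We omit $\varphi$ when it is $0$. All $\db$-equations are meant in the sense of distributions off $A$.

Theorem 1.1 of \cite{OV} reads as follows. Suppose that $\Omega\Subset X$, $q\ge1$, and $H^q(\Omega,\mathcal S)=0$ for every coherent $\Oh_X$-module $\mathcal S$. Then for each $N_0$ there is an $N$ such that every $\db$-closed $f\in\Hl{q}{N}(\Omega)$ equals $\db u$ for some $u\in\Hl{q-1}{N_0}(\Omega)$. The proof obtains $N$ from Noetherian arguments on a resolution and gives no rate of growth in $N_0$.

We find that this rate is governed by how well $d_A$ can be approximated by holomorphic functions. For $x\in A$ set
\begin{equation}\label{eq:theta}
\theta(x):=\inf\big\{b/k:\ d_A^{\,b}\lesssim|g|\lesssim d_A^{\,k}\text{ near }x\text{ for some tuple $g$ in }\Oh_{X,x}\big\},
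\end{equation}
where $k$ is a positive integer and $b>0$. Let $m(x)$ be the sum of the multiplicities of the irreducible components of the germ $(A,x)$. We shall see that
\[
1\le\theta(x)\le m(x).
\]
Let $\J$ be the Jacobian ideal of $X$, and let $\lambda(x)$ be the infimum of the $\mu\ge0$ such that $|\J|\gtrsim d_A^{\,\mu}$ near $x$. It is finite by \L ojasiewicz's inequality, and it is $0$ on $\Reg X$. Finally put $c_p:=2(p+1)$ for $p<n$ and $c_n:=0$. Our main result is the following.

\begin{theorem}\label{main}
Let $N_0\ge0$ and let $\varphi$ be a weight on $X$. There is a coherent $\Oh_X$-module $\F=\F_{p,N_0,\varphi}$ with the following property. Let $1\le q\le n$, let $\Omega\subset X$ be open with $H^q(\Omega,\F)=0$, and suppose that
\begin{equation}\label{eq:main}
N>\theta(x)N_0+c_p\lambda(x)\qquad\text{for all }x\in A\cap\Omega .
\end{equation}
Then every $\db$-closed $f\in\Hl{q}{N,\varphi}(\Omega)$ equals $\db u$ for some $u\in\Hl{q-1}{N_0,\varphi}(\Omega)$.
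\end{theorem}

Both $\theta$ and $\lambda$ are upper semicontinuous, so they are bounded on $A\cap\Omega$ when $\Omega\Subset X$. Hence the theorem of \cite{OV} holds with $N=mN_0+c$, where $m$ is the largest multiplicity of $A$ on $\overline\Omega$ and $c$ is independent of $N_0$. If $A$ is smooth, for instance finite, then $N=N_0+c$ suffices. In top degree the singularities of $X$ and $A$ cost nothing.

\begin{theorem}\label{top}
If $q=n$ and $\Omega\Subset X$, then Theorem \ref{main} holds with $N=N_0$ in place of \eqref{eq:main}.
\end{theorem}

We turn to lower bounds. Fix $x\in A$. Call a pair $(N,N_0)$ with $N\ge N_0\ge0$ \emph{$q$-admissible} if every germ at $x$ of a $\db$-closed form in $\Hl{q}{N}$ is $\db$ of a germ in $\Hl{q-1}{N_0}$. Let $\nu_q(N_0)$ be the infimum of these $N$. When $N_0\le N<\nu_q(N_0)$, the conclusion of Theorem \ref{main} with $\varphi=0$ fails on all sufficiently small neighborhoods of $x$.

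\begin{theorem}\label{converse}
Write $\theta=\theta(x)$ and $\lambda=\lambda(x)$. There is a constant $C$, depending only on the germs of $X$ and $A$ at $x$, such that the following hold.

{\rm(a)} Consider the statement: there are neighborhoods $V\subset U$ of $x$ and a constant $C_1$ such that, for every plurisubharmonic weight $\varphi$ on $U$ and every $\db$-closed $(p,q)$ form $f$ with $\|f\|_{N,\varphi,U}<\infty$, the equation $\db u=f$ has a solution on $V\setminus A$ with
\[
\|u\|_{N_0,\varphi,V}\le C_1\|f\|_{N,\varphi,U}.
\]
This statement is true for all $q\ge1$ if $N>\theta N_0+c_p\lambda$. It is false for $q=1$ if $N_0\le N<\theta N_0-C$.

{\rm(b)} If $(N_q,N_{q-1})$ is $q$-admissible for $q=1,\dots,n-1$, then $N_{n-1}\ge\theta N_0-C$.
\end{theorem}

In particular, on every surface and for every $A$,
\[
\nu_1(N_0)=\theta N_0+O(1),\qquad \nu_2(N_0)=N_0 .
\]
In any dimension, the loss $\nu_q(N_0)-N_0$ is bounded for all $q$ if and only if $\theta=1$. The slopes $\sigma_q:=\limsup_{N_0\to\infty}\nu_q(N_0)/N_0$ satisfy
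\begin{equation}\label{eq:slopes}
\max_q\sigma_q\le\theta\le\sigma_1\sigma_2\cdots\sigma_{n-1},\qquad\sigma_n=1 .
\end{equation}
One might expect $\max_q\sigma_q=\theta$ always. Part (b) of the next theorem disproves this for every $n\ge3$. Parts (a) and (b) together show that each inequality in \eqref{eq:slopes} can be an equality.

\begin{theorem}\label{examples}
Let $X=\C^n$, $n\ge2$, $x=0$ and $1\le q<n$.

{\rm(a)} If $A=\{z_1^m+\dots+z_{q+1}^m=0\}$, then $\nu_q(N_0)=mN_0+O(1)$.

{\rm(b)} If $A=\{z_1\cdots z_n=0\}$, then $\theta=n$ and $\nu_q(N_0)=\frac{q+1}{q}N_0+O(1)$.

{\rm(c)} If $A$ is the cone over a nonempty finite set $Z\subset\mathbb P^{n-1}$, and $\varepsilon(Z)$ is the Seshadri constant of $\Oh(1)$ at $Z$, then $\theta=1/\varepsilon(Z)$ and $\nu_1(N_0)=N_0/\varepsilon(Z)+O(1)$.
\end{theorem}

By (a), the multiplicity bound cannot be improved in any degree $q<n$. By (c), the assertion that $\sigma_1=\sqrt r$ for $r\ge10$ very general lines through $0\in\C^3$ is equivalent to the Seshadri form of Nagata's conjecture. A proof of that conjecture has appeared in the preprint \cite{OAI}; we do not use it. Two questions remain open here: the individual slopes $\sigma_q$, $q<n$, of an arbitrary pair $(X,A)$ when $n\ge3$, and the best additive constant in \eqref{eq:main}.

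The Stein case of the theorem of \cite{OV} is due to \cite{FOV}. Andersson and Samuelsson \cite{AS} used integral formulas to obtain a semiglobal version for $(0,q)$ forms in all $L^r$ norms, again with an unspecified $N$. We know of no earlier explicit bound in this generality. Resolutions by $L^2$ forms of type $(n,q)$ go back to Pardon and Stern \cite{PS} and Ruppenthal \cite{R}; see Watanabe \cite{W} for singular metrics on vector bundles. Proposition \ref{local} below is an estimate of the same kind, and plurisubharmonic weights made from Jacobians already occur in \cite{OV2}. The idea of recovering plurisubharmonicity from $L^2$ estimates, used for Theorem \ref{converse}(a), appears in \cite{HI,DNW}. For Theorem \ref{converse}(b) we use the Koszul complex as in H\"ormander \cite{H}, with the forms of Andersson \cite{A}.

Section 2 introduces the ideals that compute $\theta$ and proves a local estimate. Theorems \ref{main}--\ref{examples} are proved in Sections 3--6 respectively. The appendix shows that $d_A$ becomes a monomial after a modification, which is needed in Section 4.

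\section{Preliminaries}

\noindent{\bf Notation:} We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\sim b$ if $a\lesssim b\lesssim a$. For a coherent ideal $\I$, $|\I|$ is the Euclidean norm of a local system of generators; it is defined locally up to $\sim$. In local arguments $X$ is embedded near $x=0\in\C^T$, and we use the Euclidean metric and distance.

We shall use the following two results of Demailly \cite[Th\'eor\`eme 5.1 and Lemme 6.9]{D1}.

\smallskip
\noindent{\bf(H)} Let $M$ be a Stein manifold of dimension $n$ with a K\"ahler metric, and $E$ a Nakano semipositive bundle on $M$. Let $\psi$ be plurisubharmonic and $\tau$ smooth and strictly plurisubharmonic. Let $\tau_q$ be the sum of the $q$ smallest eigenvalues of $i\partial\db\tau$, where $q\ge1$. If $f$ is a $\db$-closed $E$-valued $(n,q)$ form, then $\db u=f$ has a solution with
\[
\int_M|u|^2e^{-\psi-\tau}dV\le\int_M\tau_q^{-1}|f|^2e^{-\psi-\tau}dV,
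\]
provided that the right side is finite.

\smallskip
\noindent{\bf(R)} If $u$ and $f$ are locally $L^2$ on a manifold and $\db u=f$ off a nowhere dense analytic set, then $\db u=f$ everywhere.

\subsection{The exponent $\theta$}\label{ss:theta}
Let $Y$ be an irreducible germ at $0\in\C^T$ of dimension $d<T$ and multiplicity $m$. Call a linear map $\rho:\C^T\to\C^d$ \emph{regular} if its kernel meets the tangent cone of $Y$ only at $0$. Then $\rho|_Y$ is an $m$-sheeted branched covering near $0$. For $y$ near $0$, let $a_1(y),\dots,a_m(y)$ be the points of $Y$ over $\rho(y)$, counted with multiplicity. If $\xi$ is a linear form, the symmetric polynomials in the numbers $\xi(y-a_j(y))$ are holomorphic in $y$; see \cite{Ch}. The following classical argument is of the type used in \cite{JKS}.

\begin{lemma}
We have $1\le\theta(x)\le m(x)$.
\end{lemma}

\begin{proof}
The first inequality holds because $d_A$ takes arbitrarily small positive values near $x$. Let $Y$ be a component of $(A,x)$, with $m$ and $a_j$ as above. Let $g_Y(y)$ be the tuple of coefficients of the polynomial $\xi\mapsto\prod_j\xi(y-a_j(y))$. The norm of a product of $m$ linear forms is comparable to the product of their norms, so
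\[
|g_Y(y)|\sim\prod_j|y-a_j(y)|\ge d_A(y)^m .
\]
Also $g_Y$ vanishes on $Y$. The tensor product $g$ of the tuples $g_Y$ is Lipschitz and vanishes on $A$. Therefore $d_A^{\,m(x)}\lesssim|g|\lesssim d_A$.
\end{proof}

The tuples in \eqref{eq:theta} are only given locally. To globalize them, let $\I_k\subset\Oh_X$ be the sheaf of germs $h$ with $|h|\lesssim d_A^{\,k}$.

\begin{lemma}\label{ideals}
Each $\I_k$ is coherent, and locally $|\I_k|\lesssim d_A^{\,k}$ and $|\I_k|^l\lesssim|\I_{kl}|$. If $x\in A$ and $t>\theta(x)$, then $|\I_k|\gtrsim d_A^{\,tk}$ near $x$ for some $k$.
\end{lemma}

\begin{proof}
Work in a local embedding. On the reduced space $X\times A$, with points $(y,a)$, let $\mathcal D$ be the sheaf of holomorphic germs that are $O(|y-a|^k)$. By Lejeune-Jalabert and Teissier \cite{LT}, $\mathcal D$ is the integral closure of $(y_1-a_1,\dots,y_T-a_T)^k$ and is coherent. The quotient $\mathcal Q=\Oh_{X\times A}/\mathcal D$ is supported on the diagonal of $A$. The first projection $\operatorname{pr}$ is finite there, so $\operatorname{pr}_*\mathcal Q$ is coherent.

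For $x\in A$, a germ $h$ belongs to $\I_{k,x}$ if and only if $|h(y)|\lesssim|y-a|^k$ near $(x,x)$. Thus $\I_k$ is the kernel of $\Oh_X\to\operatorname{pr}_*\mathcal Q$, and it is coherent. The remaining assertions follow from $\I_k^l\subset\I_{kl}$ and from the fact that any tuple in \eqref{eq:theta} lies in $\I_{k,x}$.
\end{proof}

\subsection{A local estimate without loss}
Let $F_1,\dots,F_s$ generate the ideal of $X$ near $0\in\C^T$. For $L=(l_1,\dots,l_{T-n})$ write $dF_L=dF_{l_1}\wedge\dots\wedge dF_{l_{T-n}}$. The coefficients of these forms generate the Jacobian ideal $\J$. This is the $n$-th Fitting ideal of $\Omega^1_X$, so it is intrinsic, and its zero set is $\Sing X$. We take $|\J|^2=\sum_L|dF_L|^2$.

\begin{proposition}\label{local}
Let $U$ be the intersection of $X$ with a sufficiently small ball about $0$. There is a constant $C_U$ such that, for every plurisubharmonic weight $\psi$ on $U$ and every $\db$-closed $(p,q)$ form $f$ on $U\setminus A$ with $q\ge1$, the equation $\db u=f$ has a solution with
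\[
\int_{U\setminus A}|u|^2|\J|^{-c_p}e^{-\psi}dV\le C_U\int_{U\setminus A}|f|^2|\J|^{-c_p}e^{-\psi}dV,
\]
provided that the right side is finite.
\end{proposition}

\begin{proof}
Choose $g\in\Oh(U)$ that vanishes on $A$ and has a nowhere dense zero set. Then $M=U\setminus\{g=0\}$ is a Stein manifold. Let $K$ be its canonical bundle. A $(p,q)$ form on $M$ is the same as an $(n,q)$ form with values in $E=\Lambda^pT^*M\otimes K^{-1}$, and the norms agree. We claim that $E$, with its metric multiplied by $|\J|^{-c_p}$, is Nakano semipositive. For $p=n$ it is trivial and flat, so let $p<n$.

The bundle $T^*M$ is a quotient of a flat bundle, so it is Griffiths semipositive. By the theorem of Demailly and Skoda \cite{DS}, $T^*M\otimes K$ is Nakano semipositive. The same holds for its $p$-th tensor power, and hence for the orthogonal holomorphic summand $\Lambda^pT^*M\otimes K^p$ of that power.

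Next, $K^{-1}$ is isometric to the determinant of the conormal bundle, and the $dF_L$ are holomorphic sections of this determinant without common zeros. If $dF_L=\alpha_Le$ in a local holomorphic frame $e$, then $|e|^2|\J|^{-2}=(\sum|\alpha_L|^2)^{-1}$. So $K^{-1}$, with its metric multiplied by $|\J|^{-2}$, is semipositive. Since
\[
E=(\Lambda^pT^*M\otimes K^p)\otimes(K^{-1})^{p+1},
\]
the claim follows. Now apply (H) with $\tau=|z|^2$, and use (R) to pass from $M$ to $U\setminus A$.
\end{proof}

\subsection{Coherence}\label{ss:nash}
Let $U$ be a small embedded open subset of $X$. Resolving the closure of the graph of the Gauss map (see \cite{BM}) gives a proper modification $\pi:\tilde U\to U$, with $\tilde U$ smooth, which is biholomorphic over $\Reg U$ and on which the Gauss map is holomorphic. The tangent bundle of $\Reg U$ then extends to a holomorphic subbundle $\mathcal N$ of $\tilde U\times\C^T$. We give $\mathcal N$ the induced smooth metric.

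\begin{lemma}\label{coherent}
Let $\psi$ be a weight on $U$. The sheaf $\mathcal G_\psi$ on $U$ of holomorphic $p$-forms $h$, defined off $A$, with $|h|^2e^{-\psi}$ locally integrable on $U$, is coherent.
\end{lemma}

\begin{proof}
The determinant $s$ of $d\pi:T\tilde U\to\mathcal N$ is a holomorphic section of the line bundle $\mathcal P=\det\mathcal N\otimes K_{\tilde U}$. For any Hermitian metric $\sigma$ on $\tilde U$ we have $\pi^*dV=|s|^2dV_\sigma$. If $h$ is a section of $\mathcal G_\psi$, then $h\otimes s$ is locally $L^2$, so it extends holomorphically across $\pi^{-1}(A)$. Hence $h\mapsto h\otimes s$ identifies $\mathcal G_\psi$ with
\[
\pi_*\big(\Lambda^p\mathcal N^*\otimes\mathcal P\otimes\mathcal M\big),
\]
where $\mathcal M$ is the ideal of holomorphic germs that are square integrable against $e^{-\psi\circ\pi}$. This ideal is coherent by Nadel's theorem \cite{Na}. The direct image is coherent by Grauert's theorem.
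\end{proof}

\section{Proof of Theorem \ref{main}}

We insert a fine resolution of a coherent sheaf between the spaces with exponents $N$ and $N_0$. For $k\ge1$ consider the density
\[
w_k:=|\I_k|^{-N_0/k}\,|\J|^{-c_p}\,e^{-\varphi},
\]
which is defined locally up to $\sim$. By Lemma \ref{ideals}, locally
\begin{equation}\label{eq:wk}
d_A^{-N_0}e^{-\varphi}\lesssim w_{kl}\lesssim w_k .
\end{equation}
For $W\subset X$ open, let $\mathcal L^s(W)$ consist of the $(p,s)$ forms $v$ on $W\setminus A$ with the following property: each point of $W$ has a neighborhood on which $(|v|^2+|\db v|^2)w_k$ is integrable for some $k$. The integer $k$ may depend on the point. By \eqref{eq:wk}, the $\mathcal L^s$ are sheaves of vector spaces. They are stable under multiplication by smooth functions on $X$, so they are fine.

\medskip
\noindent{\bf Step 1: Exactness.} Let $\F$ be the kernel of $\db:\mathcal L^0\to\mathcal L^1$. Up to a bounded function, $\psi=(N_0/k)\log|\I_k|+\varphi$ is locally plurisubharmonic. So Proposition \ref{local} shows that
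\[
0\to\F\to\mathcal L^0\to\mathcal L^1\to\dots\to\mathcal L^n\to0
\]
is exact. Consequently $H^q(\Omega,\F)=H^q(\mathcal L^\bullet(\Omega))$ for every open $\Omega$.

\medskip
\noindent{\bf Step 2: Coherence of $\F$.} Locally, $\F$ is the increasing union of the sheaves $\mathcal G_{\psi_j}$, where $\psi_j=-\log w_{j!}$. By Lemma \ref{coherent}, these are coherent subsheaves of the coherent sheaf $\mathcal G_0$. An increasing sequence of coherent subsheaves of a coherent sheaf is locally stationary \cite[Chapter 5]{GR}. Hence $\F$ is coherent on $X$.

\medskip
\noindent{\bf Step 3: Comparison of the exponents.} Let $f\in\Hl{q}{N,\varphi}(\Omega)$ be $\db$-closed, and let $x\in A\cap\Omega$. By \eqref{eq:main} we can choose $t>\theta(x)$ and $\mu>\lambda(x)$ with $tN_0+c_p\mu\le N$. With $k$ as in Lemma \ref{ideals}, we have near $x$
\begin{equation}\label{eq:sandwich}
d_A^{-N_0}\lesssim|\I_k|^{-N_0/k}|\J|^{-c_p}\lesssim d_A^{-N}.
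\end{equation}
Near a point outside $A$ we have $w_k\sim e^{-\varphi}$. Thus $f\in\mathcal L^q(\Omega)$. Since $H^q(\Omega,\F)=0$, there is $u\in\mathcal L^{q-1}(\Omega)$ with $\db u=f$. By \eqref{eq:wk}, $u\in\Hl{q-1}{N_0,\varphi}(\Omega)$. \qed

\medskip
\noindent{\bf Remark:} Step 3 is local, so $N$ may vary from point to point, subject to \eqref{eq:main}. The theorem therefore has content even when $\theta$ and $\lambda$ are unbounded on $A\cap\Omega$. In that case a constant $N$ need not exist; see the remark in Section \ref{ss:fermat}.

\section{Forms of top degree}

In degree $n$ every form is closed. We show that its order of vanishing can be raised by subtracting an exact form.

\begin{lemma}\label{gain}
Each point of $X$ has a neighborhood $U$ and a number $\kappa>0$ with the following property. Let $N\ge0$, let $U'\subset U$ be open, and let $f\in\Hl{n}{N,\varphi}(U')$ have compact support in $U'$. Then $f=\db u+f'$, where $u\in\Hl{n-1}{N+\kappa,\varphi}(U')$ and $f'\in\Hl{n}{N+\kappa,\varphi}(U')$ have compact support in $U'$.
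\end{lemma}

\begin{proof}
By Proposition \ref{monomial}, there is a proper modification $\pi:\tilde U\to U$, with $\tilde U$ smooth, on which the bundle $\mathcal N$ of Section \ref{ss:nash} is defined, and such that in local coordinates
\[
d_A\circ\pi\sim|t_1|^{a_1}\cdots|t_n|^{a_n},\qquad a_i\ge0 .
\]
After shrinking $U$, choose $\kappa>0$ with $\kappa\sum a_i\le1$ in all these charts. Then $\min_i|t_i|\lesssim(d_A\circ\pi)^\kappa$ locally.

We regard $(p,s)$ forms on $U\setminus A$ as $(0,s)$ forms on $\tilde U$ with values in $\Lambda^p\mathcal N^*$. Let $\omega$ be the K\"ahler form of $U$, and let $\sigma$ be a Hermitian form on $\tilde U$. For a $(0,n)$ form $v$, the measure $|v|^2dV$ does not depend on the metric of the base. For a $(0,n-1)$ form it is a constant times $v\wedge\bar v\wedge\pi^*\omega$. Since $\pi^*\omega\lesssim\sigma$ locally, this is dominated by the corresponding measure for $\sigma$. It therefore suffices to construct $u$ and $f'$ on $\tilde U$, with norms taken with respect to $\sigma$. The equation then descends to $U\setminus A$ by (R).

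Using a partition of unity, we may assume that $f$ has compact support in a small coordinate polydisc $\Delta\Subset\pi^{-1}(U')$ as above, on which $\mathcal N$ is trivial. We may also assume that $\varphi\circ\pi$ is plurisubharmonic there. Apply (H) componentwise on $\Delta\setminus\{t_1\cdots t_n=0\}$, with the Euclidean metric and
\[
\psi=(N+\kappa)\sum a_i\log|t_i|+\varphi\circ\pi,\qquad\tau=\sum|t_i| .
\]
Here $\tau_n\sim\sum|t_i|^{-1}$, so $\tau_n^{-1}\lesssim(d_A\circ\pi)^\kappa$. By (H) and (R), we get $v$ on $\Delta$ with $\db v=f$ and
\[
\int_\Delta|v|^2(d_A^{-N-\kappa}e^{-\varphi})\circ\pi\;dV_\sigma\lesssim\int_\Delta|f|^2(d_A^{-N}e^{-\varphi})\circ\pi\;dV_\sigma<\infty .
\]
Choose $\chi\in C_0^\infty(\Delta)$ equal to $1$ on the support of $f$. Put $u=\chi v$ and $f'=-\db\chi\wedge v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Cover $\overline\Omega$ by finitely many sets $U$ from Lemma \ref{gain}, and let $\kappa$ be the least of the corresponding numbers. Take a locally finite covering of $\Omega$ by sets $U'\Subset\Omega$, each contained in one of the $U$, and a subordinate partition of unity. By the lemma, every $f\in\Hl{n}{N,\varphi}(\Omega)$ can be written as $\db u+f'$, with $u$ and $f'$ of exponent $N+\kappa$. Start with $N=N_0$ and repeat this with $f'$ in place of $f$. After finitely many steps the exponent of the remainder satisfies \eqref{eq:main}, and Theorem \ref{main} applies to it.
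\end{proof}

\section{Proof of Theorem \ref{converse}}

The first assertion of (a) follows from \eqref{eq:sandwich} and Proposition \ref{local}, applied with $\psi=(N_0/k)\log|\I_k|+\varphi$. For the lower bounds we use the assumed solvability to construct holomorphic forms that are large at a given point $y$. In this section all implied constants are independent of $y$.

\begin{lemma}\label{peak}
There is a constant $C$, depending only on the germs of $X$ and $A$ at $x$, with the following property. Let $N\ge N_0\ge0$ and let $V$ be a neighborhood of $x$. Suppose that, for every $y\in X\setminus A$ close to $x$ and every multi-index $I$ of length $p$, there is a holomorphic $p$-form $h$ on $V\setminus A$ with
\[
h(y)=dz_I|_{T_yX},\qquad\|h\|^2_{N_0,V}\lesssim d_A(y)^{-N-4n}.
\]
Then $N\ge\theta N_0-C$.
\end{lemma}

\begin{proof}
Let $\alpha=(\alpha_i)$ generate the conductor of the normalization near $x$. Thus $\alpha_iH$ is holomorphic on $X$ whenever $H$ is weakly holomorphic. The common zeros of the $\alpha_i$ lie in $\Sing X$. By \L ojasiewicz's inequality we can fix $\mu$ such that $|\alpha|\gtrsim d_A^{\,\mu}$ and $|\J|\gtrsim d_A^{\,\mu}$ near $x$. We take
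\[
C=(2n+2)\theta+4n+4\mu .
\]
Put $k=\lfloor N_0/2\rfloor-n$. If $k<1$ there is nothing to prove, so let $k\ge1$.

Given $y$, put $r=d_A(y)$. Choose $I$ and $J$, of lengths $p$ and $n-p$, such that $dz_I\wedge dz_J$ has norm $\gtrsim1$ on $T_yX$. Choose $L$ with $|dF_L(y)|\gtrsim|\J(y)|$. Let $h$ be given by the hypothesis, and define a holomorphic function $H$ on $V\setminus A$ by
\[
h\wedge dz_J\wedge dF_L=H\,dz_1\wedge\dots\wedge dz_T .
\]
This makes sense because $dF_L$ lies in the determinant of the conormal bundle. We have $|H|\lesssim|h|$ and $|H(y)|\gtrsim r^\mu$.

Fix a small Stein neighborhood $V'\Subset V$ of $x$, on which $\I_k$ is generated by a finite tuple $g=(g_1,\dots,g_l)$. For $z\in V'\setminus A$, the set $M=X\cap\B(z,d_A(z)/2)$ is a closed submanifold of that ball, and it lies in $V$. The mean value inequality on complex submanifolds gives $|H(z)|^2\lesssim d_A(z)^{-2n}\int_M|H|^2dV$. Since $d_A\sim d_A(z)$ on $M$, we obtain
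\[
|H(z)|\lesssim d_A(z)^{k}\,r^{-N/2-2n}\qquad(z\in V'\setminus A).
\]
Hence $H$ is weakly holomorphic, and $\alpha_iH\in\I_k(V')$.

By Cartan's Theorem B, the map $g:\Oh(V')^l\to\I_k(V')$ is onto. Both sides are Fr\'echet spaces for compact convergence, so it is open. Therefore, on a fixed compact neighborhood of $x$,
\[
|\alpha_iH|\lesssim|g|\,\sup_{V'}|\alpha_iH|\lesssim|g|\,r^{-N/2-2n}.
\]
Evaluating at $y$ gives $|g(y)|\gtrsim d_A(y)^{N/2+2n+2\mu}$ for all $y$ near $x$. Since $|g|\lesssim d_A^{\,k}$, definition \eqref{eq:theta} yields $\theta k\le N/2+2n+2\mu$. As $2k\ge N_0-2n-2$, this proves the lemma.
\end{proof}

For $y\in X\setminus A$ near $x$, let $r=d_A(y)$. Let $\chi$ be a cut-off function supported in $\B(y,r/2)$ and equal to $1$ on $\B(y,r/4)$, with $|\db\chi|\lesssim1/r$. Note that $d_A\sim r$ on its support, and that $X$ has finite volume near $x$.

\medskip
\noindent{\bf Part (a).} Suppose that the statement holds for $q=1$, with $N\ge N_0$. Apply it to $\varphi=2n\log|z-y|$ and $f=\db\chi\wedge dz_I$. We get $u$ with
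\[
\|u\|^2_{N_0,\varphi,V}\lesssim r^{-N-2n-2}\lesssim r^{-N-4n}.
\]
Near $y$ the form $u$ is holomorphic and $e^{-\varphi}$ is not integrable, so $u(y)=0$. Since $e^{-\varphi}\gtrsim1$, the form $h=\chi\,dz_I-u$ satisfies the hypotheses of Lemma \ref{peak}. Hence $N\ge\theta N_0-C$.

\medskip
\noindent{\bf Part (b).} Put $N_n:=N_{n-1}$. By Theorem \ref{top}, applied to small Stein neighborhoods of $x$, the pair $(N_n,N_{n-1})$ is $n$-admissible.

We first note that admissibility comes with estimates. Let $(N,N')$ be $q$-admissible, let $U$ be a neighborhood of $x$, and let $W_j\subset U$ run through a neighborhood basis of $x$. Let $\mathcal Z$ be the Hilbert space of closed $(p,q)$ forms with $\|f\|_{N,U}<\infty$. Let $\mathcal Z_j$ be the Hilbert space of pairs $(f,u)$ with $f\in\mathcal Z$, $\|u\|_{N',W_j}<\infty$ and $\db u=f$ on $W_j\setminus A$. The images of the projections $\mathcal Z_j\to\mathcal Z$ cover $\mathcal Z$. By Baire's theorem and the open mapping theorem, one of these projections is open.

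Consequently there are neighborhoods $U_n\supset\dots\supset U_0$ of $x$ such that, for $1\le q\le n$, every closed $(p,q)$ form $f$ with $\|f\|_{N_q,U_q}<\infty$ has a primitive satisfying
\begin{equation}\label{eq:baire}
\|u\|_{N_{q-1},U_{q-1}}\lesssim\|f\|_{N_q,U_q}.
\end{equation}

Adjoin generators $e_1,\dots,e_T$ of degree one to the exterior algebra of forms. Let $\iota$ be the antiderivation that vanishes on forms and sends $e_j$ to $z_j-y_j$. Then $\iota^2=0$ and $\iota\db=-\db\iota$. Put $b=|z-y|^{-2}\sum\overline{(z_j-y_j)}\,e_j$, so that $\iota b=1$ and $\iota\db b=0$. Define on $X$
\[
G_0=\chi\,dz_I,\qquad G_q=-\db\chi\wedge b\wedge(\db b)^{q-1}\wedge dz_I\quad(q\ge1).
\]
The form $G_q$ has bidegree $(p,q)$, so $G_{n+1}=0$. Moreover
\[
\db G_q=\db\chi\wedge(\db b)^q\wedge dz_I=\iota G_{q+1},\qquad|G_q|\lesssim r^{-2q}.
\]
Starting with $u_{n+1}=0$, we solve successively
\begin{equation}\label{eq:koszul}
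\db u_q=G_q+\iota u_{q+1}\quad\text{on }U_{q-1}\setminus A,\qquad q=n,\dots,1 .
\end{equation}
The right side is closed, because its $\db$ equals $\iota(G_{q+1}-\db u_{q+1})=-\iota^2u_{q+2}=0$ when $q<n$. Since $N_q\le N_n$, we have $\|G_q\|^2_{N_q,U_q}\lesssim r^{-N_n-4n}$. By \eqref{eq:baire} and descending induction, we can arrange that $\|u_q\|^2_{N_{q-1},U_{q-1}}\lesssim r^{-N_n-4n}$. The same computation shows that $h:=G_0+\iota u_1$ is a holomorphic $p$-form on $U_0\setminus A$, and
\[
\|h\|^2_{N_0,U_0}\lesssim r^{-N_n-4n}.
\]

It remains to find $h(y)$. Near the smooth point $y$, equation \eqref{eq:koszul} reads $\db u_q=\iota u_{q+1}$. We construct $v_{n+1}=0,v_n,\dots,v_2$ near $y$ such that each $u_q+\iota v_{q+1}$ is closed. This holds for $q=n$. If it holds for some $q\ge2$, the Dolbeault lemma gives $v_q$ with $\db v_q=u_q+\iota v_{q+1}$, and then
\[
\db(u_{q-1}+\iota v_q)=\iota u_q-\iota(u_q+\iota v_{q+1})=0 .
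\]
Thus $u_1+\iota v_2$ is holomorphic near $y$, and $\iota u_1=\iota(u_1+\iota v_2)$ vanishes at $y$. Hence $h(y)=dz_I|_{T_yX}$. Lemma \ref{peak} gives $N_{n-1}=N_n\ge\theta N_0-C$. \qed

\medskip
The second inequality in \eqref{eq:slopes} follows by taking $N_q=t_qN_{q-1}$ with $t_q>\sigma_q$ and letting $N_0\to\infty$.

\section{Proof of Theorem \ref{examples}}

On $\C^n$ the equation splits according to the $dz_I$, so we may take $p=0$. Since $\lambda=0$, we have $\nu_q(N_0)\le\theta N_0\le m(0)N_0$.

\subsection{Cones over Fermat hypersurfaces}\label{ss:fermat}
Let $z'=(z_1,\dots,z_{q+1})$, let $z''$ denote the remaining variables, and let $P=z_1^m+\dots+z_{q+1}^m$. We may assume $m\ge2$. Let $k\ge k_0\ge1$ be integers with $k\le mk_0-q-1$. We show that $(2k,2k_0)$ is not $q$-admissible. Since $\nu_q$ is nondecreasing, this proves (a).

Let $\mathsf B$ be the Bochner--Martinelli $(0,q)$ form on $\C^{q+1}\setminus\{0\}$. It is closed, and its coefficients are homogeneous of degree $-2q-1$. Let $\chi(z')$ be a cut-off function equal to $1$ near $0$. Differentiating the Bochner--Martinelli formula with respect to the pole gives, for holomorphic $H$,
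\begin{equation}\label{eq:BM}
\int\db\chi\wedge H\,\partial^\beta\mathsf B\wedge dz'=\gamma_\beta\,\partial^\beta H(0),\qquad\gamma_\beta\ne0 .
\end{equation}
Choose $\beta$ with $|\beta|=m(k-k_0)$ and $\partial^\beta(P^{k-k_0})(0)\ne0$, and put $f=P^k\partial^\beta\mathsf B$. The mean value theorem gives $|P|\lesssim|z'|^{m-1}d_A$. Hence
\[
|f|\,d_A^{-k}\lesssim|z'|^{mk_0-k-2q-1}\lesssim|z'|^{-q}
\]
near $0$, which is locally square integrable. So $f$ is a closed form in $\Hl{q}{2k}$.

Suppose that $f=\db u$ near $0$ with $u\in\Hl{q-1}{2k_0}$. Locally on $\{z'\ne0\}$ we have $|P|\sim d_A$, so $u/P^{k_0}$ is locally $L^2$ there. By (R), $\db(u/P^{k_0})=P^{k-k_0}\partial^\beta\mathsf B$ on $\{z'\neq0\}$. Pair this with the closed test form $\db\chi\wedge dz'\wedge\eta(z'')\,dz''\wedge d\bar z''$, where $\chi$ and $\eta$ have small supports and $\int\eta=1$. The left side gives $0$, while the right side does not, by \eqref{eq:BM}. This is a contradiction.

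\medskip
\noindent{\bf Remark:} The theorem of \cite{OV} is false without relative compactness. Let $X=\Omega=\C^2$, and let $A$ be the locally finite union of the curves $A_m=\{(z_1-m)^m+z_2^m=0\}$, $m\ge2$. Given $k$, take $q=k_0=1$ and $m=k+2$, and translate the form $f$ above to the point $(m,0)$. Multiply it by $G^k$, where $G$ is an entire function whose zero set is the union of the other curves. The product is a closed form in $\Hl{1}{2k}(\C^2)$. Since $G(m,0)\ne0$, it has no primitive in $\Hl{0}{2}(\C^2)$.

\subsection{Coordinate hyperplanes}
Here $d_A=\min|z_i|$. A germ with $|g|\lesssim d_A^{\,k}$ is divisible by $(z_1\cdots z_n)^k$. Restricting to the diagonal gives $\theta\ge n$, so $\theta=m(0)=n$. We claim that
\begin{equation}\label{eq:nc}
(N,N_0)\text{ is $q$-admissible if }\ N':=\tfrac q{q+1}N\ge N_0+2q-2 .
\end{equation}

For $\emptyset\ne S\subset\{1,\dots,n\}$ put $|z_S|=\max_{i\in S}|z_i|$. Then $\log|z_S|$ is plurisubharmonic, $|z_S|\ge d_A$, and $|z_S|$ increases with $S$. We use alternating cochains $(v_S)$ of forms on a small polydisc, with the simplicial coboundary $\delta$. Let $f$ be a closed $(0,q)$ form in $L^2(d_A^{-N})$ on this polydisc. By (R) and (H), we find successively $j$-cochains $v^j$ of $(0,q-1-j)$ forms, for $0\le j<q$, with
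\[
\db v^0_i=f,\qquad\db v^j=\delta v^{j-1},\qquad v^j_S\in L^2(|z_S|^{-N}).
\]
Then $h=\delta v^{q-1}$ is a cocycle of holomorphic functions $h_S=\sum h_{S,\alpha}z^\alpha$, and $h_S\in L^2(|z_S|^{-N})$. By orthogonality of monomials, $h_{S,\alpha}\ne0$ implies $2\sum_{i\in S}(\alpha_i+1)>N$.

Let $i(\alpha)$ be the first index at which $\alpha_i$ is least. For $|S|=q$ define
\[
h'_S:=\sum_\alpha h_{i(\alpha)S,\,\alpha}\,z^\alpha ,
\]
where $i(\alpha)S$ means $S$ preceded by $i(\alpha)$. The cocycle condition, applied to each coefficient, gives $\delta h'=h$. Since $\alpha_{i(\alpha)}+1\le\frac1q\sum_{i\in S}(\alpha_i+1)$, every monomial in $h'_S$ satisfies $2\sum_{i\in S}(\alpha_i+1)>N'$. So $h'_S\in L^2(|z_S|^{-N'})$ near $0$. Replace $v^{q-1}$ by $v^{q-1}-h'$. Now $\delta v^{q-1}=0$, and all $v^j_S$ lie in $L^2(|z_S|^{-N'})$ near $0$.

Let $\eta\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\eta_i=\prod_l\eta(|z_i|/|z_l|)$ and $\chi_i=\eta_i/\sum_l\eta_l$. This is a partition of unity on $\C^n\setminus A$, with $|\db\chi_i|\lesssim1/d_A$ and with $|z_i|\le2d_A$ on the support of $\chi_i$. Define
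\[
u_j=\sum\chi_{i_0}\,\db\chi_{i_1}\wedge\dots\wedge\db\chi_{i_j}\wedge v^j_{i_0\dots i_j},\qquad
s_j=\sum\db\chi_{i_0}\wedge\dots\wedge\db\chi_{i_j}\wedge v^j_{i_0\dots i_j}.
\]
Using $\sum\chi_i=1$, we get $\db u_0=s_0+f$ and $\db u_j=s_j+(-1)^js_{j-1}$ for $j\ge1$. Also $s_{q-1}=0$, because $\delta v^{q-1}=0$. Hence $u=\sum\pm u_j$, with suitable signs, solves $\db u=f$. On the support of a term indexed by $S$ we have $|z_S|\sim d_A$. Thus $u\in L^2(d_A^{-N'+2q-2})$ near $0$, which proves \eqref{eq:nc}.

For the lower bound, let $(N_q,N_{q-1})$ be any $q$-admissible pair with $N_{q-1}$ large. Determine the other $N_j$ by $N_j=\frac{j+1}j(N_{j-1}+2j-2)$ for $1\le j<n$, $j\ne q$. Then
\[
N_0=\frac{N_{q-1}}q+O(1),\qquad N_{n-1}=\frac{n}{q+1}N_q+O(1).
\]
By \eqref{eq:nc} and Theorem \ref{converse}(b), $N_{n-1}\ge nN_0-C$. This gives $N_q\ge\frac{q+1}qN_{q-1}-O(1)$, and proves (b).

\subsection{Unions of lines}
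Let $Z=\{\zeta_1,\dots,\zeta_r\}$. Recall from \cite{D2} that
\[
\varepsilon=\varepsilon(Z)=\inf_\Gamma\frac{\deg\Gamma}{\sum_i\operatorname{mult}_{\zeta_i}\Gamma}\in(0,1],
\]
where $\Gamma$ runs over the irreducible curves that meet $Z$. On the blow-up of $Z$, with hyperplane class $H$ and exceptional divisor $E$, the class $dH-kE$ is ample when $0<k/d<\varepsilon$. After replacing $(d,k)$ by a multiple, it has no base points. Its sections give a tuple $g$ of homogeneous polynomials of degree $d$ with $|g|\sim|z|^{d-k}d_A^{\,k}$. Hence $d_A^{\,d}\lesssim|g|\lesssim d_A^{\,k}$ near $0$, and $\theta\le1/\varepsilon$.

Conversely, let $(N,N_0)$ be $1$-admissible. Put $d=\lceil N/2\rceil$ and $s=\lfloor N_0/2\rfloor-n+1$, and assume $s\ge1$. Let $\chi_i$ be cut-off functions on $\mathbb P^{n-1}$ with disjoint supports, equal to $1$ near $\zeta_i$, and lift them to $\C^n\setminus\{0\}$. Let $h_1,\dots,h_r$ be any homogeneous polynomials of degree $d$. On the support of $f=\sum h_i\db\chi_i$ we have $d_A\sim|z|$, so $|f|^2d_A^{-N}\lesssim|z|^{-2}$ near $0$. This is integrable, so $f=\db u$ near $0$ with $u\in\Hl{0}{N_0}$.

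By (R), $h=\sum\chi_ih_i-u$ is holomorphic near $0$. Near the $i$-th punctured line, $h-h_i=-u$, so $h-h_i$ vanishes along that line to order greater than $N_0/2-n+1\ge s$. The same is true of its homogeneous part of degree $d$. Thus a single form of degree $d$ has the same $s$-jet as $h_i$ at $\zeta_i$ for every $i$.

We finish with the jet argument of \cite{D2}. Let $\Gamma$ be an irreducible curve through $\zeta_1$, say. Take $h_i=0$ for $i>1$ and $h_1=\ell^s\ell_0^{d-s}$. Here $\ell,\ell_0$ are linear, $\ell_0(\zeta_1)\ne0$, and $\ell$ vanishes at $\zeta_1$ but not on the tangent cone of $\Gamma$ there. We obtain a hypersurface of degree $d$ that does not contain $\Gamma$ and has multiplicity at least $s$ at every $\zeta_i$. B\'ezout's theorem gives $d\deg\Gamma\ge s\sum\operatorname{mult}_{\zeta_i}\Gamma$. So $d\ge s/\varepsilon$, and
\[
N_0/\varepsilon-O(1)\le\nu_1(N_0)\le\theta N_0\le N_0/\varepsilon .
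\]
This proves (c). \qed

\section{Appendix}

We prove the monomial form of $d_A$ used in Section 4. The first lemma is in the spirit of Mostowski's regular projections \cite{Mo}. With the notation of Section \ref{ss:theta}, put $d_\rho(y)=\min_j|y-a_j(y)|$, and let $d_Y$ be the distance to $Y$.

\begin{lemma}\label{projections}
There is a finite set $R$ of regular maps such that $d_Y\sim\min_{\rho\in R}d_\rho$ near $0$.
\end{lemma}

\begin{proof}
This is clear if $d=0$, so let $d\ge1$. We always have $d_Y\le d_\rho$, and both vanish on $Y$. The regular maps form a nonempty open set. Hence we can choose a finite set $R$ of them on which no nonzero polynomial of degree at most $md$ in the entries of $\rho$ vanishes identically.

Suppose that the lemma fails for this $R$. Then there are $y_i\to0$ with $r_i=d_Y(y_i)>0$ and $d_\rho(y_i)/r_i\to\infty$ for all $\rho\in R$. Put $Y_i=(Y-y_i)/r_i$. Let $v_d$ be the volume of the unit ball in $\C^d$. For fixed $s>0$ and small $\eta>0$, Lelong's monotonicity formula gives, for large $i$,
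\[
\frac{\operatorname{vol}(Y_i\cap\B(0,s))}{s^{2d}}\le\frac{\operatorname{vol}(Y\cap\B(y_i,\eta))}{\eta^{2d}} .
\]
Letting $i\to\infty$ and then $\eta\to0$, we see that the upper limit of the left side is at most $mv_d$.

We now use two classical theorems; see \cite{Ch}. By Bishop's compactness theorem, a subsequence of the $Y_i$ converges locally, in the Hausdorff sense, to an analytic set $Y_\infty\subset\C^T$ of pure dimension $d$. It is nonempty because each $Y_i$ meets the unit sphere. It satisfies $\operatorname{vol}(Y_\infty\cap\B(0,s))\le mv_ds^{2d}$ for all $s$, so by Stoll's theorem it is algebraic of degree at most $m$.

The maps $\rho$ whose kernel meets $Y_\infty$ at infinity are the zeros of the Chow form of the part of $Y_\infty$ at infinity. This is a nonzero polynomial of degree at most $md$. So some $\rho\in R$ is finite and surjective on $Y_\infty$. Choose $a\in Y_\infty\cap\ker\rho$. In linear coordinates $(\rho,z'')$, choose a product of balls $\Delta'\times\Delta''$ centered at $a$ such that $Y_\infty$ misses $\overline{\Delta'}\times\partial\Delta''$. For large $i$, the set $Y_i\cap(\Delta'\times\Delta'')$ is nonempty and proper over $\Delta'$, so it maps onto $\Delta'$. In particular it meets $\ker\rho$. This gives $d_\rho(y_i)\lesssim r_i$, a contradiction.
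\end{proof}

\begin{proposition}\label{monomial}
Each point of $X$ has an embedded neighborhood $U$ and a proper modification $\pi:\tilde U\to U$, with $\tilde U$ smooth and the Gauss map holomorphic on $\tilde U$, such that near every point of $\tilde U$
\[
d_A\circ\pi\sim|t_1|^{a_1}\cdots|t_n|^{a_n}
\]
for suitable coordinates $t$ and rational numbers $a_i\ge0$.
\end{proposition}

\begin{proof}
We may assume that the point lies in $A$. We have $d_A=\min_Yd_Y$, where $Y$ runs over the local components of $A$. Fix $Y$ and $\rho\in R$. Let $\Xi$ be a set of $mT$ linear forms on $\C^T$, any $T$ of which are independent. Given $m$ unit vectors, some $\xi\in\Xi$ vanishes on none of them. By compactness,
\[
d_\rho(y)\sim\max_{\xi\in\Xi}\min_j|\xi(y-a_j(y))| .
\]
Let $e_0=1,e_1,\dots,e_m$ be the elementary symmetric functions of the numbers $\xi(y-a_j(y))$. They are holomorphic in $y$. Where $e_m\ne0$, the usual bound for the roots of a polynomial in terms of its coefficients, applied to the reciprocals of these numbers, gives
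\[
\min_j|\xi(y-a_j(y))|\sim\min_{1\le k\le m}|e_m/e_{m-k}|^{1/k}.
\]

We treat the local components of $X$ separately. On a given component, discard the $\xi$ for which $e_m\equiv0$, and the terms for which $e_{m-k}\equiv0$. Some $\xi$ remains, because the component is not contained in $Y$. Combining the above with Lemma \ref{projections}, we find a positive integer $l$ and finitely many nonzero meromorphic functions $\phi_i$ with the following property. On a dense open set, $d_A^{\,l}$ is comparable to a function obtained from the $|\phi_i|$ by finitely many maxima and minima.

By resolution of singularities \cite{BM}, choose $\pi$ so that the Gauss map is holomorphic, all quotients $\phi_i/\phi_j$ become holomorphic maps to $\mathbb P^1$, and the divisors of the $\phi_i$ together have normal crossings. Near any point of $\tilde U$, the functions $|\phi_i|$ are then totally ordered by $\lesssim$. Hence $d_A^{\,l}\circ\pi\sim|\phi_i|$ there for a single $i$. This $\phi_i$ is a unit times a Laurent monomial, and its exponents are nonnegative because $d_A$ is locally bounded.
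\end{proof}

\end{document}
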